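# Multiple Bragg Scattering from a Random Potential: The Exact Weak-Disorder Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-dimensional random potential made of plane waves of one wavelength is known to diffract at a sharp Bragg angle. We determine the wave evolution in this potential to all orders of multiple scattering, in the limit of weak disorder and for any fixed number of mean free times. The wave converges to a set of sharp beams coupled by white noises that are constant along lines. The beam populations stay random in the limit. For almost every Bragg angle, even their averages violate the linear Boltzmann equation. For 90° scattering we obtain the leading violation in closed form.

---

A wave in a weakly disordered medium is usually described by a rate equation. Fermi's golden rule gives the rate of each collision, and interference between different collision sequences disappears with the disorder strength. For potentials with rapidly decaying correlations this is a theorem: the averaged dynamics converges to the linear Boltzmann equation [1,2], in two dimensions as well as in higher ones [2]. Slowly decaying correlations can change the averaged wave function [3], and random limits are known for time-dependent potentials [4].

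Kim and Heller [5] studied a static potential whose Fourier components all lie on one circle. Using simulations and first-order perturbation theory, they found sharp Bragg diffraction and an irregular growth of the scattered population in a given sample. They also observed momentum localization at special angles. Ong [6] later examined transparency in such media through the Dyson series and transmission simulations. To our knowledge, the law governing repeated Bragg scattering has remained unknown, including whether averaging over samples restores the golden rule. Here we derive that law and show that averaging does not restore it. Proofs are given in the Supplemental Material.

We set $\hbar=m=1$ and take $H=-\tfrac12\nabla^2+\lambda V$, where

$$V(\mathbf r)=\frac1{\sqrt{2\pi}}\int_0^{2\pi}e^{i\mathbf q(\alpha)\cdot\mathbf r}\,dW(\alpha),\qquad \mathbf q(\alpha)=q(\cos\alpha,\sin\alpha).\tag{1}$$

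Here $W$ is a complex white noise with $dW(\alpha+\pi)=\overline{dW(\alpha)}$. This is Berry's Gaussian random wave [7], the many-mode limit of the potential in Ref. [5]. Its autocorrelation is $J_0(qr)$. We write $\mathbb E$ for the disorder average and use the kinetic variables

$$\varepsilon=\lambda^2,\qquad T=\varepsilon t,\qquad \mathbf X=\varepsilon\mathbf r .$$

Let the incident wave vector $\mathbf k_0$ have length $k>q/2$. The scattering angle $\theta\in(0,\pi)$, twice the Bragg angle, satisfies $q=2k\sin(\theta/2)$. Repeated elastic scattering produces the beams $\mathbf k_n$, obtained by rotating $\mathbf k_0$ through $n\theta$. If $\theta/\pi$ is rational, there are finitely many beams and $n$ is a cyclic index. Put $\mathbf g_n=\mathbf k_{n+1}-\mathbf k_n$, and let $\perp$ denote rotation by 90°. The golden-rule rate into each neighboring beam is

$$\gamma=\frac1{|\mathbf g_n^\perp\cdot\mathbf k_n|}=\frac1{k^2\sin\theta}.$$

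The form of the limit can be anticipated from Eq. (1). At an angle $\varepsilon\kappa$ from a Bragg vector $\mathbf g$, the wave vector is $\mathbf g+\varepsilon\kappa\mathbf g^\perp+O(\varepsilon^2\kappa^2)$. These modes form a grating whose amplitude varies only along $\mathbf g^\perp$. For each distinct $\mathbf g$ in $\mathcal G=\{\pm\mathbf g_n\}$ we therefore introduce

$$\xi_{\mathbf g}(\mathbf X)=\frac1{\sqrt{2\pi}}\int_{\mathbb R} e^{i\kappa\,\mathbf g^\perp\cdot\mathbf X}\,dW_{\mathbf g}(\kappa),\qquad
\mathbb E\,\xi_{\mathbf g}(\mathbf X)\overline{\xi_{\mathbf g}(\mathbf X')}=\delta\big(\mathbf g^\perp\!\cdot(\mathbf X-\mathbf X')\big).\tag{2}$$

The complex white noises $W_{\mathbf g}$ are independent except that $W_{-\mathbf g}=\overline{W_{\mathbf g}}$. The equations for the beam envelopes are

$$i(\partial_T+\mathbf k_n\cdot\nabla)u_n=\xi_{\mathbf g_{n-1}}u_{n-1}+\overline{\xi_{\mathbf g_n}}\,u_{n+1},\qquad u_n(0)=\delta_{n0}f.\tag{3}$$

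These have the form of the Takagi–Taupin equations for a distorted crystal [8], whose statistical theory goes back to N. Kato [9]. White-noise couplings also arise in randomly layered media [10]. Here they emerge from an isotropic medium. Linear structures in the Berry wave itself were noticed in Ref. [11] and analyzed recently in Ref. [12].

To give Eq. (3) a meaning, insert $\chi(\kappa/M)$ in Eq. (2), with $\chi(\kappa)=e^{-\kappa^2/2}$. Our main result is the following.

*Fix any $\theta\in(0,\pi)$, any $T>0$, and any normalized $f\in L^2(\mathbb R^2)$. The smoothed solutions of Eq. (3) converge in mean square as $M\to\infty$ to a limit $u(T)$. Let $\psi$ solve the Schrödinger equation with $\psi(0,\mathbf r)=\varepsilon f(\varepsilon\mathbf r)e^{i\mathbf k_0\cdot\mathbf r}$. For each $\varepsilon$, the potential (1) can be realized on the same probability space as the noises (2) in such a way that*

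$$\lim_{n_0\to\infty}\limsup_{\varepsilon\to0}\ \mathbb E\int\Big|e^{ik^2T/2\varepsilon}\psi(T/\varepsilon,\mathbf r)-\sum_{|n|\le n_0}\varepsilon\,u_n(T,\varepsilon\mathbf r)\,e^{i\mathbf k_n\cdot\mathbf r}\Big|^2d^2r=0,\tag{4}$$

*where each distinct beam is counted once.*

The Bragg peaks thus keep a width of order $\lambda^2$ after any fixed number of mean free times. The diffuse background carries no weight in the limit.

The limit is random. Let $\Pi(T)=\int|u_1|^2d^2X$ be the population of the first diffracted beam. Take $x$ along $\mathbf k_0+\mathbf k_1$ and $y$ along $\mathbf g_0$, and let $\tilde f(x,p_y)$ be the unitary Fourier transform of $f$ in $y$. For small $T$,

$$\Pi(T)=\gamma\iint|\tilde f(x,p_y)|^2\,|Z_{x,p_y}(T)|^2\,dx\,dp_y+O(T^{3/2}).\tag{5}$$

Each $Z_{x,p_y}$ is a standard complex Brownian motion, and the error is bounded in mean absolute value, uniformly in $f$.

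For every packet, $\Pi(T)$ has nonzero variance at small $T>0$. For a packet narrow in both $x$ and $p_y$, the leading term reduces to $\gamma|Z(T)|^2$. This is exponentially distributed, with a standard deviation equal to its mean. Sample-dependent growth of the kind seen in Ref. [5] therefore survives at arbitrarily weak disorder.

The mean of the leading term in Eq. (5) is $\gamma T$, exactly the golden-rule value. One might then expect the mean populations to obey the Boltzmann equation, which here reads

$$\dot P_n=\gamma(P_{n+1}+P_{n-1}-2P_n),\qquad P_n(0)=\delta_{n0}.\tag{6}$$

For an incident plane wave, $f=1$, the mean momentum distribution converges to $\sum_nP_n(T)\delta(\mathbf p-\mathbf k_n)$ with $P_n=\mathbb E|u_n|^2$. The same transition probabilities govern each momentum component of any fixed initial state with momenta above $q/2$.

*If the number of beams is infinite or even, these probabilities do not satisfy Eq. (6). They have convergent expansions*

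$$P_n(T)=\sum_{r\ge0}(-1)^{n+r}c_{n,r}T^r,\qquad c_{n,r}\ge c^{\rm B}_{n,r}\ge0,\tag{7}$$

*for small $T$, where $c^{\rm B}_{n,r}$ are the corresponding coefficients for Eq. (6). The first inequality is strict for $n=2\ell$, $r=4\ell$, whenever the integer $\ell$ satisfies $\ell\theta>\pi$.*

This covers every irrational $\theta/\pi$, and hence almost every $k>q/2$. The cause is geometric. Each noise is constant along entire lines, so a path that turns far enough meets the same random amplitude again, even a mean free path away. The resulting interference carries no small factor of $\lambda$.

At rational $\theta/\pi$, Eq. (4) proves on all kinetic time scales the momentum localization observed in Ref. [5]. In the 90° case displayed there, the wave stays in four beams, and the Boltzmann equation fails already at second order:

$$P_1(T)=\gamma T-\tfrac73(\gamma T)^2+O(T^3).\tag{8}$$

Equation (6) would give $\gamma T-2(\gamma T)^2$. The difference comes from interference between one left turn and three right turns.

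These results concern $\lambda\to0$ at fixed $T$. They do not decide whether momentum localization is permanent at fixed $\lambda$. Equation (4) holds for an odd number of beams too, but our proof of Eq. (7) does not cover that case.

In conclusion, multiple scattering in a weak Berry potential is described exactly by the stochastic beam equations (3). They yield sharp peaks, populations that do not self-average, and interference that survives averaging. A smooth, stationary, isotropic Gaussian potential can thus have a finite golden-rule rate and still fail to have a Boltzmann limit.

---

# Supplemental Material

Sections I–V prove Eq. (4), and Secs. VI and VII derive its consequences. We borrow four devices: the Fock representation of Gaussian disorder (see, e.g., Ref. [13]), the splitting of second-order scattering into diagonal and exchange parts [14], the passage from resolvent bounds to time-dependent bounds [15], and a Schrieffer–Wolff correction [16]. The estimates needed are all proved below.

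Constants $C$ depend only on $k$ and $q$. Constants $C_F$ may also depend on an initial vector $F$ and on the parameter $\mathbf w$ below. None depends on $\varepsilon$ or $M$.

## I. Fock-space form of the equations

By the Wiener chaos expansion, a square-integrable functional of $W$ is a sequence of symmetric kernels $F_m(\alpha_1,\dots,\alpha_m)$, with $\mathbb E|F|^2=\sum_m\|F_m\|^2$. We call $m$ the number of quanta, $N$ the corresponding operator, and $\Omega$ the constant functional 1. Multiplication by $V(0)$ is the operator $V=b+b^*$, where

$$(b^*F)(\alpha_1,\dots,\alpha_{m+1})=\frac1{\sqrt{2\pi(m+1)}}\sum_jF_m(\alpha_1,\dots,\widehat{\alpha_j},\dots,\alpha_{m+1}).$$

Both $\|bF\|$ and $\|b^*F\|$ are at most $\|(N+1)^{1/2}F\|$. Hence, at fixed $\varepsilon$ or $M$, all Dyson series below converge for all times on vectors with finitely many quanta.

Translating the potential by $\mathbf r$ multiplies $F_m$ by $\exp[i\mathbf r\cdot\sum_j\mathbf q(\alpha_j)]$. Fix $\mathbf w\in\mathbb R^2$. A plane wave with wave vector $\mathbf k_0+\varepsilon\mathbf w$ then evolves into $e^{i(\mathbf k_0+\varepsilon\mathbf w)\cdot\mathbf r-ik^2t/2}$ times the translate of $U_\varepsilon(T)\Omega$, where

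$$U_\varepsilon(T)=e^{-iT(\omega+\lambda V)/\varepsilon},\qquad \omega=\omega(\mathbf p)=\tfrac12(p^2-k^2),\qquad \mathbf p=\mathbf k_0+\varepsilon\mathbf w+\sum_j\mathbf q(\alpha_j).$$

We compare this evolution with two models, each generated by an operator $h+a+a^*$.

*Smoothed model.* Apply the same construction to the smoothed Eq. (3), with $f=e^{i\mathbf w\cdot\mathbf X}$. A quantum now has a label $(\mathbf g,\kappa)\in\mathcal G\times\mathbb R$. The kernels of $u_n$ are supported where $\mathbf k_0+\sum_j\mathbf g_j=\mathbf k_n$, the sum running over the labels of the quanta. Let $\mathcal F$ be the orthogonal sum of these sectors. On sector $n$,

$$h=\mathbf k_n\cdot\Big(\mathbf w+\sum_j\kappa_j\mathbf g_j^\perp\Big).$$

The operator $a^*$ creates a quantum with amplitude $\chi(\kappa/M)/\sqrt{2\pi}$ and one of the two labels $\mathbf g=\mathbf k_{n\pm1}-\mathbf k_n$. Call the evolution $U_M(T)$.

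*Windowed model.* On the Fock space of $W$, put

$$h=\omega/\varepsilon,\qquad a=\lambda^{-1}\rho\, b\,\rho,\qquad \rho=\rho(\omega).$$

Here $0\le\rho\le1$ is smooth, equals 1 near zero, and is supported in $(-\Delta,\Delta)$. The width $\Delta$ is small but fixed. Since $q<2k$, we can choose it so that

$$|\mathbf p\times\mathbf p'|\ge\frac1{2\gamma}\quad\text{if }|\omega(\mathbf p)|,|\omega(\mathbf p')|\le\Delta\text{ and }|\mathbf p-\mathbf p'|=q.\tag{S1}$$

With $\omega_\alpha=q^2/2+kq\cos\alpha$, we also arrange that

$$\mathrm{PV}\!\int_0^{2\pi}\frac{d\alpha}{\omega_\alpha}=0,\qquad \mathrm{PV}\!\int_0^{2\pi}\frac{\rho(\omega_\alpha)^2}{\omega_\alpha}\,d\alpha=0.\tag{S2}$$

The first identity is a standard integral for $q<2k$. The second integral tends to $+\infty$ or $-\infty$ when the negative or positive half of $\rho$ is compressed toward zero. It therefore vanishes for some intermediate choice, which we fix.

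*Coupling of the noises.* Let $\alpha_{\mathbf g}$ be the direction of $\mathbf g$. Choose finite symmetric sets $\mathcal G_\varepsilon\uparrow\mathcal G$ and numbers $L_\varepsilon\to\infty$, growing so slowly that the arcs $|\alpha-\alpha_{\mathbf g}|\le\varepsilon L_\varepsilon$, $\mathbf g\in\mathcal G_\varepsilon$, are disjoint. On them set $dW(\alpha_{\mathbf g}+\varepsilon\kappa)=\varepsilon^{1/2}dW_{\mathbf g}(\kappa)$, and use an independent white noise elsewhere. The resulting potential has exactly the law (1).

The corresponding map $J$ on kernels substitutes $\alpha_j=\alpha_{\mathbf g_j}+\varepsilon\kappa_j$, multiplies by $\varepsilon^{-m/2}$, and gives zero off the arcs. It is a contraction that preserves $N$, and $\|JF\|\to\|F\|$. For the smoothed model we set $J=1$. In both cases we say that a family of vectors $v'$ converges to $v\in\mathcal F$ if $\|v'-Jv\|\to0$ as $\varepsilon\to0$ or $M\to\infty$.

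We shall construct isometries $U(T)$ such that

$$U_M(T)F\to U(T)F,\qquad U_\varepsilon(T)JF\to U(T)F\qquad(F\in\mathcal F,\ T>0).\tag{S3}$$

Let $\mathcal D\subset\mathcal F$ be the dense set of vectors with finitely many quanta, finitely many labels $\mathbf g$, and continuous kernels of compact support in $\kappa$.

## II. A uniform bound on rescattering

For either model and nonreal $z$, define

$$R=(h-z)^{-1},\qquad A=aR,\qquad B=Ra^*,\qquad S=aRa^*.$$

We claim that, on vectors with fewer than $m$ quanta,

$$\|S\|\le C_0m,\qquad \|A\|,\|B\|\le\sqrt{C_0m/|\mathrm{Im}\,z|},\tag{S4}$$

with $C_0\ge1$ independent of $z,\mathbf w,\varepsilon,M$. Since $\mathrm{Im}\langle v,Sv\rangle=\mathrm{Im}\,z\,\|Bv\|^2$ and $A(z)=B(\bar z)^*$, it suffices to bound $S$.

In $S$, the annihilated quantum is either the one just created or one already present. This gives one diagonal term and fewer than $m$ exchange terms. We bound each by a constant.

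*Smoothed model.* The diagonal term is a sum of two integrals

$$\frac1{2\pi}\int\frac{\chi(\kappa/M)^2\,d\kappa}{\pm\kappa/\gamma+d-z},\qquad d\in\mathbb R.\tag{S5}$$

After rescaling $\kappa$ by $M$, each is a value of the Cauchy transform of a fixed Schwartz function, and so is bounded.

In an exchange term, fix the spectator quanta. Each incoming label $\mathbf g'$ is connected to at most two outgoing labels $\mathbf g$, and conversely. Both labels are steps into the intermediate beam, so the kernel is

$$\frac1{2\pi}\,\frac{\chi(\kappa/M)\chi(\kappa'/M)}{\pm\kappa/\gamma\pm\kappa'/\gamma+d-z}.$$

Convolution with $(x-i\eta)^{-1}$ has norm $2\pi$ on $L^2(\mathbb R)$ for every $\eta\neq0$. This bounds the exchange term.

*Windowed model.* Put $\zeta=\varepsilon z$. By (S1), the intermediate energy can be used as the integration variable in the diagonal term, which becomes

$$\rho(\omega(\mathbf p))^2\int\frac{\rho(x)^2\,\nu_{\mathbf p}(x)}{x-\zeta}\,dx.\tag{S6}$$

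The density $\nu_{\mathbf p}(x)$ is smooth in $\mathbf p$ and $x$ within the window, and $\nu_{\mathbf p}(0)=\gamma/\pi$ for $p=k$. Thus (S6) is uniformly bounded.

For an exchange term, let $\mathbf s$ be the momentum with the exchanged quantum omitted. The kernel from $\beta$ to $\alpha$ is

$$\frac1{2\pi}\,\rho\big(\omega(\mathbf s+\mathbf q(\alpha))\big)\,\frac{\rho(\Phi)^2}{\Phi-\zeta}\,\rho\big(\omega(\mathbf s+\mathbf q(\beta))\big),\qquad \Phi=\omega\big(\mathbf s+\mathbf q(\alpha)+\mathbf q(\beta)\big).$$

Up to sign, $\partial_\alpha\Phi$ and $\partial_\beta\Phi$ are the cross products of the intermediate momentum with the incoming and outgoing momenta. By (S1), both have modulus at least $1/(2\gamma)$ on the support of the kernel.

Divide the $(\alpha,\beta)$ torus into a fixed number of squares of side at most $\Delta$, and consider one that meets this support. Both derivatives stay bounded away from zero on a neighborhood whose size is independent of $\Delta$. The two outer factors are bounded multipliers and can be dropped. Replacing $\rho(\Phi)^2$ by $\rho(\mathrm{Re}\,\zeta)^2$ changes the kernel by a bounded function. We may therefore assume $|\mathrm{Re}\,\zeta|<\Delta$.

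For $\Delta$ small, the level set $\Phi=\mathrm{Re}\,\zeta$ in that neighborhood is then a graph $\beta=\beta_0(\alpha)$ over the side of the square, with $|\beta_0'|$ bounded above and below. Put $x=\beta-\beta_0(\alpha)$ and $\eta=\mathrm{Im}\,\zeta$. Taylor's formula gives

$$\frac1{\Phi-\zeta}=\frac1{\partial_\beta\Phi(\alpha,\beta_0(\alpha))}\,\frac1{x-i\eta}+O\Big(1+\frac{|\eta|}{x^2+\eta^2}\Big).$$

After the change of variable $\alpha\mapsto\beta_0(\alpha)$, the first term is a bounded multiplier times the convolution above. The error has uniformly bounded integrals in each variable, so Schur's test applies. This proves (S4).

## III. Convergence of the multiple-scattering series

Take $F\in\mathcal D$. In either model, let $\varphi_j(T)$ be the $j$th Dyson term starting from $JF$. Write

$$\int_0^\infty e^{izT}\varphi_j(T)\,dT=-ix_j,\qquad y_j=ax_j,\qquad \eta=\mathrm{Im}\,z\ge1.$$

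Then $x_0=RJF$, $y_0=AJF$, and

$$x_{j+1}=-Ry_j-Bx_j,\qquad y_{j+1}=-Ay_j-Sx_j.\tag{S7}$$

*Bounds.* Suppose $F$ has fewer than $m_0$ quanta. Fix $j$ and put $m=m_0+j$. By (S4), each of the first $j$ steps of (S7) multiplies the quantity $\|x\|+\|y\|/\sqrt{C_0m\eta}$ by at most $2\sqrt{C_0m/\eta}$. Its initial value is at most $C_F/|z|$, because $h$ is bounded on the support of $JF$ and $y_0=A(i)(h-i)x_0$.

Choose $\eta=16C_0m$, so that each step gains a factor $1/2$. Define $T_0$ by $e^{16C_0T_0}=3/2$. This time does not depend on $F$. Plancherel's theorem gives

$$m^{1/2}\|\varphi_j\|_{L^2(0,T_0)}+m^{-1/2}\|a\varphi_j\|_{L^2(0,T_0)}\le C_F(3/4)^j.$$

Also,

$$\partial_T\|\varphi_{j+1}\|^2=2\,\mathrm{Im}\big(\langle\varphi_{j+1},a\varphi_j\rangle+\langle a\varphi_{j+1},\varphi_j\rangle\big).$$

Integrating and using the Cauchy–Schwarz inequality, we obtain

$$\sup_{0\le T\le T_0}\|\varphi_j(T)\|\le C_F(3/4)^j.\tag{S8}$$

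*Limits of the operators.* Fix $z$. In the smoothed model, $A$, $B$, and the exchange terms converge on $\mathcal D$ to the same expressions with $\chi=1$. This follows by dominated convergence, since the amplitude of a created quantum is $O((1+|\kappa|)^{-1})$. Each integral (S5) tends to $i\gamma/2$, because $\chi$ is even. These limits define operators $A,B,S$ on $\mathcal F$ obeying (S4).

In the windowed model we claim that, for bounded continuous $\vartheta$,

$$\vartheta(h)JF\to\vartheta(h)F,\quad BJF\to BF,\quad RAJF\to RAF,\quad RSJF\to RSF.\tag{S9}$$

On the support of $JF$, the momentum is $\mathbf k_n+O(\varepsilon)$ for finitely many $n$, and the two versions of $h$ differ by $O(\varepsilon)$. This gives the first limit.

For a created quantum, $\omega(\mathbf k_n+\mathbf q(\alpha))$ has exactly two zeros, both simple. They lie at $\alpha_{\mathbf g}$ with $\mathbf g=\mathbf k_{n\pm1}-\mathbf k_n$. Write $\alpha=\alpha_{\mathbf g}+\varepsilon\kappa$, using the nearer zero. The resolvent is $O((1+|\kappa|)^{-1})$ uniformly in $\varepsilon$, and at each fixed $\kappa$ it converges while $\rho\to1$. Dominated convergence gives the limit for $B$.

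In $A$ and in the exchange terms, the annihilated variable $\kappa'$ ranges over a compact set, and any created quantum is treated as above. At fixed $\kappa$, the outgoing momentum tends to one of finitely many vectors $\mathbf k_{n'}-\mathbf g'$. If this vector has length $k$, it is a neighboring beam, and we recover the limiting kernel. Otherwise $|h|\to\infty$, and the extra factor $R$ in (S9) removes the contribution. Finally, (S6) tends to $i\gamma$ by (S2) and the Plemelj formula.

This proves (S9). By (S4) and density, $JF$ can be replaced in it by any convergent family with a bounded number of quanta.

*Limits of the Dyson terms.* We show by induction that $x_j$ and $Ry_j$ converge to their counterparts in the limiting recursion (S7). The case $j=0$ is (S9). In the induction step, only $RAy_j$ is not covered directly.

Let $0\le\vartheta\le1$ be continuous, compactly supported, and equal to 1 on $[-\Lambda,\Lambda]$, with $\Lambda\ge2|z|$. Then $\vartheta(h)y_j=\vartheta(h)(h-z)Ry_j$ converges, so (S9) applies to it. The remainder is controlled by

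$$A(z)(1-\vartheta(h))=A(i\Lambda)\,\frac{h-i\Lambda}{h-z}\,(1-\vartheta(h)),$$

whose norm is $O(\sqrt{m/\Lambda})$. Since $y_j$ is bounded, letting $\Lambda\to\infty$ completes the induction.

The bound $C_F/|z|$ and Plancherel's theorem now show that each $\varphi_j$ converges in $L^2(0,T_0)$, to the same limit in both models. By (S8), so does $\varphi=\sum_j\varphi_j$. This remains true with any power of $N+1$ inserted, since $\varphi_j$ has fewer than $m_0+j$ quanta.

## IV. Removal of the energy window

Let $K=\omega+\lambda V$ and $K'=\omega+\lambda\rho V\rho$. For $F\in\mathcal D$ and $T\le T_0$, we compare the exact solution $\Psi=e^{-iTK/\varepsilon}JF$ with $\varphi=e^{-iTK'/\varepsilon}JF$.

The norms $\|K\Psi\|$ and $\|K'\varphi\|$ are conserved and initially $O(\lambda)$. Therefore

$$\|(N+1)^{-1/2}\omega\Psi\|+\|(N+1)^{-1/2}\omega\varphi\|=O(\lambda).\tag{S10}$$

The vector $\varphi$ is supported in $|\omega|\le\Delta$, and all its moments of $N$ are bounded by (S8). The Cauchy–Schwarz inequality then gives, for every fixed $r$,

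$$\|(N+1)^r\omega\varphi\|=O(\lambda^{1/2}).\tag{S11}$$

Define $D=(1-\rho)/\omega$ and $Y=DV-\rho VD$. The function $D$ is bounded, and $|D|+|1-\rho|\le C|\omega|$. From $V-\rho V\rho=\omega DV+\rho VD\omega$ one obtains

$$V-\rho V\rho=(KY-YK')+\omega\rho VD+DV\omega-\lambda(VY-Y\rho V\rho).$$

Consequently,

$$\frac d{dT}\langle\Psi,(1-\lambda Y)\varphi\rangle=\frac i\lambda\langle\Psi,(\omega\rho VD+DV\omega)\varphi\rangle-i\langle\Psi,(VY-Y\rho V\rho)\varphi\rangle.$$

The first term on the right is $O(\lambda^{1/2})$ by (S10) and (S11). In the second,

$$VY-Y\rho V\rho=VDV-V\rho VD-DV\rho V\rho+\rho VD\rho V\rho.$$

The same estimates let us discard terms with an outermost $D$ and replace each outermost $\rho$ by 1. With $D'=(1-\rho^2)/\omega$, this leaves

$$\frac d{dT}\langle\Psi,(1-\lambda Y)\varphi\rangle=-i\langle\Psi,VD'V\varphi\rangle+O(\lambda^{1/2}).\tag{S12}$$

We next show that $\langle\Psi,VD'VJG\rangle\to0$ for each $G\in\mathcal D$, uniformly in $T$. Split $VD'V=VD'b+bD'b^*+b^*D'b^*$.

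1. The term $VD'b$ and the exchange part of $bD'b^*$ integrate one variable of $JG$ against a bounded kernel. That variable ranges over arcs of total length $O(\varepsilon)$, so both terms are $O(\lambda)$.

2. The diagonal part of $bD'b^*$ is $(2\pi)^{-1}\int D'(\omega(\mathbf p+\mathbf q(\alpha)))\,d\alpha$. It is continuous in $\mathbf p$ and vanishes at $p=k$ by (S2). It therefore tends to zero on the support of $JG$.

3. The part of $b^*D'b^*JG$ with $|\omega|>\lambda^{1/2}$ has overlap $O(\lambda^{1/2})$ with $\Psi$, by (S10). The other part tends to zero in norm. Indeed, $\omega(\mathbf k_n+\mathbf q(\alpha)+\mathbf q(\beta))$ is a nonconstant analytic function of $(\alpha,\beta)$, so the set where it is $O(\lambda^{1/2})$ has vanishing measure.

Now $|\langle\Psi,VD'Vv\rangle|\le C\|(N+1)v\|$, and $\mathcal D$ is dense in this norm. Section III and dominated convergence show that the right side of (S12) tends to zero in $L^1(0,T_0)$. Hence $\langle\Psi,\varphi\rangle\to\|F\|^2$. Both vectors have norm $\|JF\|$, so $\|\Psi-\varphi\|\to0$ uniformly on $[0,T_0]$.

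## V. Long times and wave packets

For $F\in\mathcal D$, we have shown that $U_M(\cdot)F$ and $U_\varepsilon(\cdot)JF$ have the same limit in $L^2(0,T_0)$. Given any sequences $M\to\infty$ and $\varepsilon\to0$, choose subsequences that converge at almost every $T\in(0,T_0)$ for a countable dense set of $F$. At these good times, unitarity extends the convergence to every $F\in\mathcal F$, and to every convergent family of initial vectors. The limit is an isometry $U(T)$.

Convergence therefore holds at any finite sum of good times. Every $T>0$ is such a sum. The limit is independent of the subsequences, since the good times common to two choices still have full measure. This proves (S3). The semigroup $U(T)$ is strongly measurable, and hence strongly continuous for $T>0$.

For a packet, superpose the vectors $U_\varepsilon(T)\Omega$ with weight $\hat f(\mathbf w)$. By Plancherel's theorem, the mean-square norm of the wave is the norm in $L^2(d^2w)$ with values in Fock space. Dominated convergence in $\mathbf w$ gives the existence of $u(T)$. It also allows $U_\varepsilon(T)\Omega$ to be replaced by $JU(T)\Omega$.

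Up to an arbitrarily small error, we may then keep finitely many beams, quanta, and labels, and bounded $\kappa_j$. The exact momentum is

$$\mathbf p=\mathbf k_n+\varepsilon\Big(\mathbf w+\sum_j\kappa_j\mathbf g_j^\perp\Big)+O(\varepsilon^2).$$

The beam sum in Eq. (4) has the same kernels without the last term. At fixed $\mathbf p$, the two differ by a translation of order $\varepsilon$ in $\mathbf w$. Continuity of translations in $L^2$ proves Eq. (4).

For a plane wave, the mean momentum distribution is the distribution of $\mathbf p$ in $U_\varepsilon(T)\Omega$ at $\mathbf w=0$. By (S3), it converges weakly to $\sum_nP_n(T)\delta(\mathbf p-\mathbf k_n)$. For a fixed initial state $\psi_0$, one integrates this statement against $|\hat\psi_0(\mathbf k_0)|^2d^2k_0$.

## VI. Fluctuations of the scattered population

For $F=\Omega$ in the smoothed model, $x_0=(\mathbf k_0\cdot\mathbf w-z)^{-1}\Omega$ and $y_0=0$. The constant in (S8) is then independent of $\mathbf w$. Rescaling space and time by $s$ multiplies the noise in Eq. (3) by $s^{1/2}$ in law, and sends $(M,\mathbf w)$ to $(sM,s\mathbf w)$. Thus

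$$\|\varphi_j(T)\|\le C(3/4)^j(T/T_0)^{j/2},\tag{S13}$$

uniformly in $M$ and $\mathbf w$. The same bound follows for every normalized packet.

The first-order diffracted wave is

$$u_1^{(1)}(T,\mathbf X+\mathbf k_1T)=-i\int_0^T\xi_{\mathbf g_0}(\mathbf X+\mathbf k_1t)\,f(\mathbf X+\mathbf g_0t)\,dt.$$

The noise depends only on $x$ and has covariance $\delta(x-x')/q$. Put $v=k\cos(\theta/2)$, so that $qv=1/\gamma$. A Fourier transform in $y$ shows that $Q=\int|u_1^{(1)}|^2d^2X$ is the leading term of Eq. (5), with

$$Z_{x,p_y}(T)=\gamma^{-1/2}\int_0^T\xi_{\mathbf g_0}(x+vt)\,e^{iqp_yt}\,dt.$$

This is a complex Brownian motion with $\mathbb E|Z(T)|^2=T$. By (S13), the remaining Dyson terms have root-mean-square norm $O(T)$, which proves Eq. (5).

Let $d\mu=|\tilde f|^2dx\,dp_y$. Wick's formula gives

$$\mathrm{Var}\,Q=\gamma^2\iint\Big|\int_0^{(T-|x-x'|/v)_+}e^{iq(p_y-p_y')t}\,dt\Big|^2d\mu\,d\mu'.$$

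Since $Z$ is mean-square continuous in $(x,p_y)$, the variable $Q$ tends to $\gamma|Z(T)|^2$ as $\mu$ concentrates at a point.

For general $f$, choose a bounded rectangle of positive $\mu$-measure, and cut it into $O(1/T)$ strips of width $vT/2$ in $x$. For small $T$, pairs in the same strip contribute at least a constant times $T^2$ to the integrand. By the Cauchy–Schwarz inequality, such pairs have total measure at least a constant times $T$. Hence $\mathrm{Var}\,Q\ge c_fT^3$ with $c_f>0$. The $L^1$ and $L^2$ norms are equivalent on the second Wiener chaos, so $\mathbb E|Q-\mathbb EQ|\ge c_f'T^{3/2}$.

By (S13), the part of $\Pi$ that is even under $\xi\to-\xi$ equals $Q+O(T^2)$ in $L^1$. If $\Pi(T)$ were deterministic, we would have $\mathbb E|Q-\mathbb EQ|=O(T^2)$. This is impossible for small $T$.

## VII. Mean populations

Take $f=1$. The $j$th Dyson term of $u_n(T,0)$ is a sum over $j$-step walks from beam 0 to beam $n$, integrated over the turning times. Each walk defines a broken line ending at the origin. Its amplitude is $(-i)^j$ times the product of the noises at its corners.

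By Wick's formula, $\mathbb E|u_n|^2$ is a sum of diagrams. A diagram consists of two walks, of lengths $j$ and $2r-j$, and a pairing of their corners. Paired corners have opposite transfers $\mathbf g$ if they belong to the same walk, and equal transfers otherwise. Each pair contributes $\delta_M(\mathbf g^\perp\cdot(\mathbf X-\mathbf X'))$, where $\delta_M$ is a normalized Gaussian of width proportional to $1/M$.

The time integral of these factors is nonnegative, and we call it the weight. The sign of the diagram is $(-i)^ji^{2r-j}=(-1)^{j+r}$. If the number of beams is infinite or even, then $j\equiv n\pmod2$. *All diagrams of order $r$ for beam $n$ therefore have the same sign*, $(-1)^{n+r}$.

By scaling, their total weight has the form $c_{n,r}(MT)\,T^r$. Equation (S13) bounds $c_{n,r}(\cdot)$ by $C^{r+1}$. By Sec. III, the weight converges in $L^1(0,T_0)$ as $M\to\infty$, and scaling forces the limit to be $c_{n,r}T^r$ with a constant coefficient. This gives the convergent series in Eq. (7), with $c_{n,r}\ge\liminf_{M\to\infty}c_{n,r}(M)$.

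*Ladder diagrams.* In these diagrams the two walks share a skeleton whose corners are paired in order. Either walk may also contain immediate returns $n'\to n'\pm1\to n'$ whose two corners are paired with each other.

Each return gives $\int_0^\infty\delta_M(\tau/\gamma)\,d\tau=\gamma/2$. With signs included, the returns on each walk sum to $e^{-\gamma T}$. The skeleton constraints are triangular in the differences of the flight times, with diagonal entries $\pm1/\gamma$. A skeleton of $s$ steps therefore gives $(\gamma T)^s/s!$ in the limit. The ladder sum is

$$e^{-2\gamma T}\sum_s\frac{(\gamma T)^s}{s!}\,\#\{s\text{-step walks from }0\text{ to }n\},$$

which solves Eq. (6). Since all other weights are nonnegative, $c_{n,r}\ge c^{\rm B}_{n,r}$.

*A surviving nonladder diagram.* Suppose all $r$ linear constraints of a diagram vanish at a point where every flight time is positive. Near that point, they are all $O(1/M)$ on a set of volume at least $cM^{-r}$, where the integrand is at least $cM^r$. The weight then stays bounded away from zero. It suffices to find one nonladder diagram with such a point.

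Let $\ell\theta>\pi$. Let the first walk run monotonically from 0 to $2\ell$, back to 0, and again to $2\ell$. Let the second run once from 0 to $2\ell$. For finitely many beams, read these indices before cyclic reduction. Denote by $s_n^1,s_n^2,s_n^3$ the values of $\mathbf g_n^\perp\cdot\mathbf X$ at the three crossings of the bond $(n,n+1)$ by the first walk, and by $s_n'$ the value for the second. Pair the corners so that the constraints are

$$s_n^1=s_n^2,\quad s_n^3=s_n'\quad(n<\ell);\qquad s_n^2=s_n^3,\quad s_n^1=s_n'\quad(n\ge\ell).\tag{S14}$$

This diagram has order $4\ell$ and is not a ladder.

Let $\sigma_j$ be the time spent in beam $j$ between the first departure from beam 0 and the return to it. The displacement between the first and second crossings of bond $n$ is $\sum_{j>n}\sigma_j\mathbf k_j$. The vectors $\mathbf k_\ell,\dots,\mathbf k_{2\ell}$ lie in no closed half-plane, so there are positive times with

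$$\sum_{j=\ell}^{2\ell}\sigma_j\mathbf k_j=\mathbf g_{\ell-1}.$$

For $0<j<\ell$, take $\sigma_j=2(1-\cos\theta)$. The identity

$$\mathbf g_{j-1}-\mathbf g_j=2(1-\cos\theta)\,\mathbf k_j$$

shows that the displacement equals $\mathbf g_n$ for every $n<\ell$. Thus $s_n^1=s_n^2$.

Likewise, let $\sigma_j'$ be the time spent in beam $j$ between the departure from beam $2\ell$ and the return to it. Choose positive times with $\sum_{j=0}^{\ell}\sigma'_j\mathbf k_j=-\mathbf g_\ell$, and take $\sigma_j'=2(1-\cos\theta)$ for $\ell<j<2\ell$. The displacement between the second and third crossings is then $-\mathbf g_n$ for every $n\ge\ell$. Thus $s_n^2=s_n^3$.

The two choices are compatible: give the descending leg a positive time in beam $j$ smaller than both $\sigma_j$ and $\sigma'_j$, and assign the remainders to the two ascending legs. Scale all these times down to fit strictly within $T$.

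Finally, let the second walk spend the same total time in each beam as the first. Comparing the displacements accumulated in beams above $n$ gives $s_n'=s_n^1-s_n^2+s_n^3$. The remaining constraints in (S14) follow. Hence $c_{2\ell,4\ell}>c^{\rm B}_{2\ell,4\ell}$.

*The 90° case.* Take $k=1$, so that $\gamma=1$, with $\mathbf k_0=(1,0)$ and $\mathbf k_1=(0,1)$. At order $T^2$, a diagram for $P_1$ pairs the walk $0\to1$ with a three-step walk. The walks $0\to1\to0\to1$, $0\to1\to2\to1$, and $0\to3\to0\to1$ admit only ladder pairings. With their conjugates they contribute $-2T^2$.

The remaining walk is $0\to3\to2\to1$, with transfers $(-1,-1)$, $(-1,1)$, and $(1,1)$. Its first and third corners must pair with each other, and its middle corner must pair with the other walk. Let $\tau_3,\tau_2,\tau_1$ be its flight times in beams $3,2,1$, and let $\tau'\in(0,T)$ be the time the other walk spends in beam 1. The limiting weight is

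$$\int_{\substack{\tau_j>0\\ \tau_1+\tau_2+\tau_3<T}}\delta(\tau_3-\tau_2)\,\delta(\tau_2-\tau_1+\tau')\,d^3\tau\,d\tau'
=\big|\{\tau,\tau'>0:\ 3\tau+\tau'<T\}\big|=\frac{T^2}6 .$$

This diagram and its conjugate both have sign $-1$, so together they add $-T^2/3$. Restoring $\gamma$ gives Eq. (8).
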